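\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Sturmian ground states by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van Enter, Koivusalo and Mi\k{e}kisz that every Sturmian system is the unique ground state of a non-frustrated lattice gas with pair interactions and one finite-range term. The proof counts the particles in a single segment. The original finite-range term excludes a run of $0$'s. We show that this choice works for rotation numbers $5/9<\gamma<1$ and fails for $1/2<\gamma<5/9$. A lower bound on the number of particles in segments of one fixed length works in all cases.
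\end{abstract}

\section{Introduction}

Quasicrystals \cite{shechtman} raise the question of how simple an interaction can be and still force non-periodic order. On the one-dimensional lattice its range has to be infinite \cite{ban,radinschulman}. Convex repulsion between particles selects the most-homogeneous configurations \cite{hubbard,bak}, which are Sturmian when the density is irrational, but these models are frustrated. A non-frustrated four-body model with Thue--Morse ground states was given in \cite{tm}.

Van Enter, Koivusalo and Mi\k{e}kisz \cite{EKM} constructed non-frustrated, essentially two-body models for Sturmian systems. Their main result has two parts. Theorem 4.1 of \cite{EKM} states that a Sturmian system with rotation number $\gamma\in(1/2,1)$ is determined by excluding certain distances between $1$'s and one run of $0$'s. Theorem 5.2 deduces that its invariant measure is the unique ground-state measure of an arbitrarily fast decaying pair interaction with a finite-range supplement. The characterization is quoted without a new proof in \cite{GM1,GM2,survey}, and we know of no other proof.

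Here we give a direct argument. Seen from any one particle, the others must lie in a fixed sequence of two-site cells, at most one in each. An empty cell would produce a segment with too few particles. So the $j$-th particle is in the $j$-th cell, and this makes the configuration Sturmian.

We obtain Theorem 5.2 of \cite{EKM} for every Sturmian system, and Theorem 4.1 exactly as stated for every $\gamma>5/9$. The latter restriction cannot be removed: \emph{Theorem 4.1 of \cite{EKM} is false for every irrational $\gamma\in(1/2,5/9)$.} Theorem \ref{thm:main} below is a corrected version valid for all $\gamma$. It has the same forbidden distances, and it is identical to the original statement when $\gamma>3/5$.

Section 2 fixes the notation. Section 3 contains the characterization and the counterexample, and Section 4 the Hamiltonians. Section 5 is a short discussion.

\section{Distances in Sturmian sequences}

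A configuration is an element $X$ of $\{0,1\}^{\Z}$, and its $1$'s are called particles. If there are infinitely many in both directions, we list their positions as $\dots<x_{-1}<x_0<x_1<\dots$. We write $T$ for the shift and $\|t\|$ for the distance from $t$ to $\Z$.

As in \cite{EKM}, we use the classical description of Sturmian systems by rotations \cite{MH,fogg}. For an irrational $\gamma\in(0,1)$, put $X_0(n)=0$ if $n\gamma \bmod 1\in[0,\gamma)$, and $X_0(n)=1$ otherwise. After exchanging the two symbols if necessary, we may assume that $\gamma>1/2$. Set
\[
D=\frac1{1-\gamma}>2,\qquad d_j=\lfloor jD\rfloor\quad (j\in\Z).
\]
Then $X_0(n)=1$ if and only if $jD<n\le jD+1$ for some $j$. So the particles of $X_0$ are at the sites $d_j+1$, and their distances satisfy
\begin{equation}\label{eq:floor}
d_{i+j}-d_i\in\{d_j,d_j+1\}.
\end{equation}

\begin{definition}
The {\bf Sturmian system} $S_D$ is the closure, in the product topology, of the set of translates of $X_0$. The {\bf cells} are the sets $C_j=\{d_j,d_j+1\}$, $j\ge0$. The set $F_D$ of {\bf forbidden distances} consists of the positive integers lying in none of $C_1,C_2,\dots$.
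\end{definition}

These are the $d_j$ and the forbidden distances of \cite{EKM}. Since $D>2$, the cells are disjoint and $1\in F_D$. Since $D$ is irrational, for $j\geq1$ and $n\in\Z$ we have
\begin{equation}\label{eq:cell}
n\in C_j\iff |n-jD|<1 .
\end{equation}
The differences $d_{j+1}-d_j$ have average $D>2$, so there is a least $m\ge1$ with
\begin{equation}\label{eq:m}
d_{m+1}\ge d_m+3 .
\end{equation}
We fix this $m$. If $D>5/2$ then $m=1$, because either $d_1\ge3$ or $(d_1,d_2)=(2,5)$.

\begin{example}[Fibonacci sequences]
For $D=(3+\sqrt5)/2$ the cells $C_1,C_2,\dots$ are $\{2,3\}$, $\{5,6\}$, $\{7,8\}$, $\{10,11\},\dots$. Thus $F_D=\{1,4,9,12,\dots\}$ and $m=1$.
\end{example}

\section{Characterization by forbidden patterns}

\begin{theorem}\label{thm:main}
Let $D>2$ be irrational. A configuration belongs to $S_D$ if and only if
\begin{itemize}
\item[(A)] no two particles are at a forbidden distance, and
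\item[(B)] every segment of $d_m+1$ sites contains at least $m$ particles.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (B) says that there are infinitely many particles in both directions and that
\begin{equation}\label{eq:B}
x_{i+m}-x_i\le d_m+1\quad\text{for all } i .
\end{equation}
So $X_0$ satisfies (A) and (B) by \eqref{eq:floor}. Both conditions are preserved by translations and limits, hence they hold on $S_D$. Conversely, let $X$ satisfy (A) and (B).

\medskip\noindent\emph{Step 1: every cell contains exactly one particle.}
Translate any particle $x_i$ to the origin. By (A), every particle to its right lies in a cell, and no cell contains two particles, as $1\in F_D$. Suppose that $C_{j+1}$ is empty for some $j\ge0$. Then the segment strictly between $C_j$ and $C_{j+m+1}$ contains at most $m-1$ particles. But by \eqref{eq:floor} and \eqref{eq:m} its number of sites is
\[
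d_{j+m+1}-d_j-2\ \ge\ d_{m+1}-2\ \ge\ d_m+1,
\]
contrary to (B). Therefore $x_{i+j}-x_i\in C_j$ for all $i\in\Z$ and $j\ge1$.

\medskip\noindent\emph{Step 2: $X$ is a limit of translates of $X_0$.}
By Step 1 and \eqref{eq:cell}, any two of the numbers $e_i=x_i-iD$ differ by less than $1$. Hence, for each $N$, the intervals $(e_i,e_i+1)$ with $|i|\le N$ have a non-empty open intersection. As $D$ is irrational, this intersection contains a number $kD+n$ with $k,n\in\Z$. Then $x_i<(i+k)D+n<x_i+1$, that is,
\[
x_i=d_{i+k}+n\qquad(|i|\le N).
\]
So $X$ agrees with a translate of $X_0$ on $[x_{-N},x_N]$. Letting $N\to\infty$ gives $X\in S_D$.
\end{proof}

In place of (B), Theorem 4.1 of \cite{EKM} has the condition
\begin{itemize}
\item[(B$'$)] \emph{there are no $d_1+1$ consecutive $0$'s.}
\end{itemize}
For $D>5/2$ we have $m=1$, so (B$'$) and (B) are the same, and that theorem is now proved. The next result decides all remaining cases.

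\begin{theorem}\label{thm:sharp}
Let $D>2$ be irrational. Conditions (A) and (B$'$) characterize $S_D$ if and only if $D>9/4$, that is, $\gamma>5/9$.
\end{theorem}

\begin{proof}
By \eqref{eq:cell}, an integer $n\ge1$ is forbidden exactly when $\|n/D\|\ge1/D$, as was also observed in \cite{GM1,GM2}. Equivalently,
\begin{equation}\label{eq:F}
n\in F_D\iff \Big\|\frac nD-\frac12\Big\|\le\frac12-\frac1D .
\end{equation}

Let $9/4<D<5/2$. Elements of $S_D$ satisfy (B$'$) by \eqref{eq:floor}, so it suffices to derive \eqref{eq:B} from (A) and (B$'$). These conditions force every gap $x_{i+1}-x_i$ to be $2$ or $3$.
\begin{itemize}
\item If $D>7/3$, then $(d_1,d_2,d_3)=(2,4,7)$. So $m=2$ and $6$ is forbidden, whence $x_{i+2}-x_i\le5$, which is \eqref{eq:B}.
\item If $D<7/3$, then $(d_1,\dots,d_4)=(2,4,6,9)$. So $m=3$ and $8$ is forbidden. The number $x_{i+3}-x_i$ is at most $9$, is never $8$, and changes by at most $1$ when $i$ increases by $1$. Hence it is either always at most $7$, which is \eqref{eq:B}, or always $9$. In the second case every positive multiple of $9$ is a distance in $X$. This contradicts (A) and \eqref{eq:F}, since the positive multiples of $9/D$ are dense modulo $1$.
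\end{itemize}

Now let $2<D<9/4$, and define the irrational number $D'$ by $1/D'=3/D-1$. Then $D<D'<3$. For $n\in F_D$,
\[
\Big\|\frac n{D'}-\frac12\Big\|=\Big\|3\Big(\frac nD-\frac12\Big)\Big\|\le3\Big(\frac12-\frac1D\Big)=\frac12-\frac1{D'} .
\]
Thus $F_D\subset F_{D'}$, and the elements of $S_{D'}$ satisfy (A) for $D$. They also satisfy (B$'$), because $\lfloor D'\rfloor=\lfloor D\rfloor=2$. They are not in $S_D$, since their density of particles is $1/D'\neq1/D$.
\end{proof}

\begin{example}
For $D=\sqrt5$ we get $D'=(5+3\sqrt5)/4$, and
\[
F_D=\{1,10,19,28,37,48,\dots\}\subset F_{D'}=\{1,4,7,\dots,34,37,42,45,48,\dots\}.
\]
The word $1001001$ occurs in $S_{D'}$. Its outer particles are at distance $6=\lfloor3D\rfloor$ and have one particle between them, whereas Lemma 4.2 of \cite{EKM} asserts that there are two. This is where the original argument fails.
\end{example}

\begin{remark}
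For $D<9/4$, no other set of distances or length of the run can help. Both values in \eqref{eq:floor} occur for each $j\geq1$, since their average over $i$ is the irrational number $jD$. So every distance absent from $S_D$ lies in $F_D$, and every absent run of $0$'s has length at least $3$. All these patterns are absent from $S_{D'}$ too. The restatements in \cite{GM1,GM2,survey} therefore also need the hypothesis $\gamma>5/9$.
\end{remark}

\section{Lattice-gas models with Sturmian ground states}

Choose any summable couplings $J(r)>0$, $r\in F_D$. They may decay as fast as we wish. Let $V(X)=1$ if $X(0)+\dots+X(d_m)<m$, and $V(X)=0$ otherwise. Consider the formal Hamiltonian
\begin{equation}\label{eq:H}
H(X)=\sum_{i\in\Z}h(T^iX),\qquad h(X)=V(X)+\sum_{r\in F_D}J(r)X(0)X(r).
\end{equation}
It consists of a pair interaction and one finite-range term. Exchanging the symbols replaces each $X(n)$ by $1-X(n)$ and keeps the pair interaction two-body, so the case $\gamma<1/2$ is covered as well.

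A Hamiltonian is {\bf non-frustrated} if some configuration minimizes all its terms at once. A translation-invariant probability measure $\mu$ is a {\bf ground-state measure} if it minimizes the energy per site $\int h\,d\mu$.

We recall the classical fact that $S_D$ carries exactly one translation-invariant probability measure $\rho_D$, which is therefore ergodic. Indeed, a given word occurs at site $n$ of $X_0$ exactly when $n\gamma\bmod1$ lies in a certain finite union of arcs. By Weyl's equidistribution theorem, its frequency in long segments converges, uniformly in their position. The same then holds in every $X\in S_D$, with the same limit, and this limit is the probability of the word under any invariant measure on $S_D$.

\begin{theorem}\label{thm:ground}
For every Sturmian system $S_D$, the Hamiltonian \eqref{eq:H} is non-frustrated, its zero-energy configurations are exactly the elements of $S_D$, and $\rho_D$ is its only translation-invariant ground-state measure. For $D>9/4$ the same holds with $V(X)=\prod_{n=0}^{d_1}(1-X(n))$, the term used in \cite{EKM}.
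\end{theorem}

\begin{proof}
All terms are non-negative. By Theorem \ref{thm:main}, or by Theorem \ref{thm:sharp} for the second choice of $V$, they all vanish at $X$ if and only if $X\in S_D$. So $H$ is non-frustrated and the least energy per site is $\int h\,d\rho_D=0$. If $\mu$ is invariant and $\int h\,d\mu=0$, then $\mu$-almost surely $h(T^iX)=0$ for all $i$. Hence $\mu(S_D)=1$ and $\mu=\rho_D$.
\end{proof}

\begin{remark}
One may instead require of an invariant ground-state measure $\mu$ that, almost surely, no finite change of $X$ lowers the energy. The conclusion is the same. Replace $X$ by $X_0$ on $[1,L]$. Afterwards the terms of $H$ meeting $[1,L]$ sum to at most $2d_m+2\sum_r\min(r,L)J(r)=o(L)$. Beforehand their expected sum is at least $L\int h\,d\mu$. Hence $\int h\,d\mu=0$.
\end{remark}

Let us compare the argument with earlier ones. The proof in \cite{EKM} first excludes periodic configurations. It then uses an inductive lemma and a case analysis of the block structure of $(d_j)$, and it identifies the resulting configurations through two results of \cite{ultimate}. The passage to Hamiltonians invokes a theorem of Aubry. None of these is needed here: Theorem \ref{thm:main} uses only \eqref{eq:floor} and the density of $\Z+D\Z$ in the real line.

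From \cite{EKM} we take the forbidden distances, the idea of penalizing them, and the intermediate goal of showing that every cell is occupied (Lemma 4.3 there). Step 2 is a form of the classical argument that balanced sequences are mechanical \cite{MH}, \cite[Chapter 2]{lothaire}. Condition (B) is one of the classical balance inequalities; particle counts in segments of all lengths are used for convex repulsion in \cite{shixue}. What we add is the choice \eqref{eq:m} of a single length, the count in Step 1, and Theorem \ref{thm:sharp}.

\section{Discussion}

The two kinds of interaction have separate roles. The pair interaction allows at most one particle in each cell and none outside the cells. The finite-range term prevents a cell from being empty. When the density of particles is below $4/9$, excluding one run of $0$'s is enough for this. Between $4/9$ and $1/2$ it is not, and the Hamiltonian of \cite{EKM} has a second Sturmian ground-state measure $\rho_{D'}$. Condition (B) restores uniqueness at every irrational density while leaving the pair interaction unchanged.

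\end{document}
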